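\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RM}{\mathbb R}
\newcommand{\HM}{\mathbb H}
\newcommand{\SM}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\en}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\,d\!\operatorname{vol}^g}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Mass and the Ricci tensor at slow decay]{Computing the mass with the Ricci tensor\\ at slow rates of decay}
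\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of an asymptotically flat or asymptotically hyperbolic $n$-manifold is known to be a flux of the Einstein tensor when the rate of decay exceeds $\frac{n-2}2$ or $\frac n2$ respectively. We prove that, in a class of charts containing the harmonic ones, this flux computes the mass for every positive rate in the flat case and for every rate larger than $1$ in the hyperbolic case. In arbitrary asymptotically flat charts, equality holds down to the critical rate $\frac{n-2}2$ included, and no further. The hyperbolic range is optimal for $n\geq4$.
\end{abstract}

\maketitle

\section*{Introduction}

The mass of an asymptotically flat manifold has two expressions as a limit of integrals over large spheres. The classical one involves the first derivatives of the metric in a chart. The other one, proposed by A. Ashtekar and R. O. Hansen \cite{AH} (see also P. T. Chru\'sciel \cite{Ch2}), is the flux of the Einstein tensor contracted with the dilation field. Proofs of their equality were given by L.-H. Huang \cite{Hu}, by P. Miao and L.-F. Tam \cite{MT}, and by M. Herzlich \cite{He}, who also obtained the corresponding formula for the asymptotically hyperbolic mass of \cite{CH,Wa}.

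The theorems of \cite{He} require a rate of decay $\tau>\frac{n-2}2$ in the flat case and $\tau>\frac n2$ in the hyperbolic case, and the other results known to us stop at the same thresholds. Miao and Tam assume decay $o(r^{-(n-2)/2})$. R. Gicquaud and A. Sakovich \cite{GS} in the hyperbolic case, and S. Lundgren and B. Meco \cite{LM} in the flat case, allow rough metrics, but assume that the quadratic terms in the curvature are integrable. For the classical expression such a restriction is necessary: V. I. Denisov and V. O. Solov'ev \cite{DS} showed that it depends on the chart as soon as $\tau=\frac{n-2}2$.

We show here that the Ricci expression is valid in a much larger range, and that the integrability of the quadratic terms can be deduced from it rather than assumed. Suppose that the negative part of the scalar curvature is integrable (with the usual shift and weight in the hyperbolic case).
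\begin{enumerate}
\item On an asymptotically flat manifold of \emph{any} order $\tau>0$, take coordinates such that $\Delta^gx^i=O(r^{-n/2})$, for instance harmonic ones. Then explicit averages of the flux always converge. Their limit is the mass if the manifold has a chart in which $\partial g$ is square integrable, and is $+\infty$ otherwise. In particular, whenever the Ricci version of the mass exists and is finite, the mass is well defined and the two are equal (Theorem \ref{thm.flat}).
\item If the scalar curvature is integrable, the flux itself converges to this limit in \emph{every} chart with $C^2$ decay of order $\tau\geq\frac{n-2}2$, including the critical charts where the classical expression fails (Theorem \ref{thm.flat}).
\item In the hyperbolic case, an analogue of (1) holds for all $\tau>1$, whatever the dimension (Theorem \ref{thm.hyp}).
\end{enumerate}
The examples of Section \ref{sec.ex} show that the exponents $\frac n2$ in (1) and $\frac{n-2}2$ in (2) cannot be lowered, that averaging cannot be dispensed with in (1), and that (3) fails at $\tau=1$ when $n\geq4$. We do not know the optimal range in (3) when $n=3$. The center of mass is part of the hyperbolic statement, but the asymptotically flat center of mass is not considered.

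As in \cite{He}, the proof starts from the contracted Bianchi identity. The error term discarded there may now diverge, and the point is that it has a sign once it is averaged against a suitable weight. We compute it with Einstein's first order Lagrangian and its Noether identity \cite[\S\S93, 96]{LL}. Without a weight, the sign is the positivity of the second variation of the mass found by D. Brill and S. Deser \cite{BD}, see also Y. Choquet-Bruhat and J. Marsden \cite{CM}.

\section{Definitions and first estimates}

Manifolds are smooth, complete, of dimension $n\geq3$ and have one end. The model $(\mathbb M,b)$ is the Euclidean space ($\kappa=0$) or the hyperbolic space ($\kappa=1$). Thus $b=dr^2+\rho^2g_{\SM^{n-1}}$ with $\rho=r$ or $\rho=\sinh r$. We set
$$\nu=\partial_r,\quad X=\rho\,\nu,\quad V=\frac{d\rho}{dr},\quad \mu=\frac V\rho,\quad A_R=\{R\leq\rho\leq2R\},$$
so that $\nabla X=V\operatorname{Id}$ and $\nabla\nu=\mu(b-\nu\otimes\nu)$. Spheres and balls about the origin are denoted by $S_r$ and $B_r$. Unless $g$ is displayed, derivatives, norms and integrals refer to $b$, and indices to a $b$-orthonormal frame. The divergence is the trace of $\nabla$ and $\Delta=\dv\nabla$; these signs are opposite to those of \cite{He}.

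\begin{defi}
Consider a chart at infinity of $(M,g)$, \emph{i.e.} a diffeomorphism between complements of compact sets in $M$ and $\mathbb M$, and write $g=b+h$ there. The chart is \emph{asymptotically flat of order $\tau>0$} if $\kappa=0$ and, for some $p>n$,
$$\sup_{A_R}|h|+\Bigl(R^{p-n}\int_{A_R}|\nabla h|^p\Bigr)^{1/p}=O(R^{-\tau}).$$
It is \emph{asymptotically hyperbolic of order $\tau>0$} if $\kappa=1$ and $|h|+|\nabla h|=O(\rho^{-\tau})$. Such a chart is called
\begin{itemize}
\item \emph{classical} of order $\tau$ if $|\nabla^jh|=O(\mu^j\rho^{-\tau})$ for $j=0,1,2$, as in \cite{He};
\item \emph{of finite energy} if $V\en$ is integrable at infinity, where $\en=|\nabla h|^2+\mu^2|h|^2$;
\item \emph{harmonic} if the vector field $\Gamma^k=g^{ij}\Gamma^k_{ij}$ vanishes near infinity, where $\Gamma_{ij}^k$ is the tensor $\nabla^g-\nabla$. (If $\kappa=0$, then $\Gamma^k=-\Delta^gx^k$.)
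\end{itemize}
\end{defi}

In a chart of order $\tau$ one has
\begin{equation}\label{eq.growth}
\int_{A_R}V\en=O(R^{\,n-2+2\kappa-2\tau}),
\end{equation}
so the rates assumed in \cite{He} imply finite energy.

We fix a smooth non-increasing function $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\eta_L=\eta(\rho/L)$. Replacing $h$ by $(1-\eta_L)h$ with $L$ large changes nothing at infinity. After this \emph{truncation}, which is understood from now on, $g$ is a metric on the whole of $\mathbb M$ and, for an $\eps>0$ as small as we wish,
\begin{equation}\label{eq.small}
|h|\leq\eps\ \text{ on }\mathbb M,\qquad h=0\ \text{ on }\{\rho\leq1/\eps\}\ \text{ if }\kappa=1 .
\end{equation}

Let $\cS=\Scal^g+\kappa n(n-1)$, with positive and negative parts $\cS_\pm\geq0$, and
$$G=\Ric^g+\kappa(n-1)g-\tfrac12\cS g .$$
This is the (modified) Einstein tensor of \cite{He}; it satisfies $\dv^gG=0$ and $\tr_gG=-\frac{n-2}2\cS$. With $\phi=\tr h$ and $\beta=\dv h-\frac12d\phi$, the linearizations at $b$ are
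\begin{equation}\label{eq.lin}
\begin{split}
\cS'h&=\dv\beta-\tfrac12\Delta\phi+\kappa(n-1)\phi,\\
2G'h&=-\Delta h-2\kappa(h-\phi b)+\mathcal L_\beta b-(\cS'h)\,b .
\end{split}
\end{equation}
The tensor $\Ric^g+\kappa(n-1)g$ is the sum of $\nabla_k\Gamma^k_{ij}-\nabla_i\Gamma^k_{kj}+\kappa(n-1)h_{ij}$ and of terms quadratic in $\Gamma^k_{ij}$. Hence $G-G'h$ is the divergence of a tensor of size $O(|h||\nabla h|)$, plus $O(\en)$. For any compactly supported tensor $T$, this and \eqref{eq.lin} give
\begin{align}
\Bigl|\int\langle G-G'h,T\rangle\Bigr|&\leq C\int |T|\,\en+|\nabla T||h||\nabla h|,\label{eq.quad}\\
\Bigl|\int\langle G'h,T\rangle\Bigr|&\leq C\int(|\nabla T|+\kappa|T|)\,\en^{1/2}.\label{eq.linest}
\end{align}
The same decomposition and estimates hold for $\cS$ in place of $G$. They also hold if $G$ or $\cS$ is multiplied by the ratio $\vartheta$ of the volume forms of $g$ and $b$, or if indices of $G$ are raised with $g$.

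Let $U=1$ if $\kappa=0$, and let $U$ belong to $\mathcal K=\{U:\Hess U=Ub\}$ if $\kappa=1$. In both cases $U=V$ is allowed. The integrand of the classical mass \cite{CH,Mi} is
$$\mathbb U(U,h)=U(\dv h-d\phi)+\phi\,dU-h(\nabla U,\cdot),\qquad\text{with}\quad\dv\mathbb U(U,h)=U\cS'h .$$
By a \emph{cut-off at scale $R$} we mean a compactly supported function $0\leq v\leq1$ such that $v=1$ on $\{\rho\leq R\}$ and $|dv|\leq C\mu$, with $C$ independent of $R$. Let $c_n=2(n-1)|\SM^{n-1}|$. The next definition follows \cite{LeL,GS,LM}.

\begin{defi}\label{def.mass}
In a chart of finite energy in which $V\cS_-$ is integrable, we set
$$\mathbf M(U)=-\frac1{c_n}\lim_{R\to\infty}\int\mathbb U(U,h)(\nabla v_R),$$
where $v_R$ is any cut-off at scale $R$. If $\kappa=0$, the \emph{mass} of the chart is $\mathbf M(1)$.
\end{defi}

Here $-\int\mathbb U(U,h)(\nabla v_R)=\int v_RU\cS'h$, and the decomposition above shows, by dominated convergence, that $\int v_RU(\cS'h-\vartheta\cS)$ has a finite limit independent of the cut-offs. So $\mathbf M(V)$ exists in $(-\infty,+\infty]$. It is finite if and only if $V\cS$ is integrable, and then $\mathbf M(U)$ exists for all $U$. Taking $v_R=\eta_R$ shows that it is the usual limit of integrals over spheres whenever the latter exists.

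\begin{defi}
The \emph{flux} of a vector field $Y$ is
$$F_Y(r)=-\frac2{n-2}\int_{S_r}G(Y,\nu^g)\dvg_{S_r},$$
where $\nu^g$ is the outer $g$-unit normal. If $\kappa=0$, the \emph{Ricci version of the mass} is $m_{\Ric}=c_n^{-1}\lim_{r\to\infty}F_X(r)$, provided that the limit exists.
\end{defi}

If $v$ is a radial non-increasing cut-off, $-dv$ is a probability measure on the half-line. By the coarea formula, the corresponding average of the flux is
$$\langle F_Y\rangle_v=-\int_0^\infty F_Y(r)\,v'(r)\,dr=\frac2{n-2}\int G(Y,\nabla^gv)\dvg .$$
The following lemma is the argument of \cite{He}, in the averaged form of \cite{GS,LM}.

\begin{lemm}\label{lem.finite}
Let $Y=X$ if $\kappa=0$. If $\kappa=1$, let $Y$ be either $\nabla^gU$ or a conformal Killing field of $b$ with $\dv Y=nU$. For a radial cut-off $v$ at scale $R$ with $|\nabla^2v|\leq C\mu^2$,
$$\Bigl|\langle F_Y\rangle_v+\int\mathbb U(U,h)(\nabla v)\Bigr|\leq C\int_{\rho\geq R}V\en .$$
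\end{lemm}

\begin{proof}
Let $Y_0=\nabla U$ if $Y=\nabla^gU$, and $Y_0=Y$ otherwise, so that $\mathcal L_{Y_0}b=2Ub$. By \eqref{eq.quad} with $T=Y_0\otimes dv$, the average equals $\frac2{n-2}\int G'h(Y_0,\nabla v)$ up to the stated error. As $G'h$ is divergence-free with trace $-\frac{n-2}2\cS'h$, this is $\int vU\cS'h$.
\end{proof}

\section{A lower bound for the flux}\label{sec.bound}

In this section we assume \eqref{eq.small}, and that $\rho^{-a}V\en$ is integrable at infinity for some
$$0<a<n-2 .$$
By \eqref{eq.growth}, such an $a$ exists as soon as $\tau>0$ in the flat case and $\tau>1$ in the hyperbolic case. Constants depend only on $n$ and $a$.

Let $\delta=1$ if $\kappa=0$ and $\delta=\eps$ if $\kappa=1$. For $R\geq1$ we define a radial weight $w=w_R$ by
$$w(0)=1,\qquad \rho\,\frac{dw}{d\rho}=-\alpha w,\qquad \alpha=a\bigl(1-\eta((\rho/R)^\delta)\bigr).$$
It equals $1$ on $\{\rho\leq R\}$ and is a multiple of $\rho^{-a}$ near infinity. For $L\geq R$, the function $v=w\eta_L$ is a cut-off at scale $R$, and $|\nabla^jv|\leq C_j\mu^jw$. We write
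$$\psi=wV,\qquad E=\int\psi\,\en<\infty,\qquad D=\int\psi\,(|\beta|^2+|d\phi|^2+\kappa\phi^2).$$
We consider two vector fields: $Y=X$, for which we set $\theta=0$, and, when $\kappa=1$, $Y=\nabla^gV$, for which we set $\theta=1$.

\begin{lemm}\label{lem.noether}
For $v=w\eta_L$,
$$\langle F_Y\rangle_v=\int vV\cS\dvg+\cQ_v(h)+O(\eps E),$$
where
$$(n-2)\,\cQ_v(h)=-\int v\,\langle G'h,\nabla_Xh\rangle-2\theta\int G'h\bigl(h(X),\nabla v\bigr).$$
As $L\to\infty$, the remainder has a limit, and $\cQ_v$ converges to a quadratic form $\cQ_w$ which is continuous for the norm $\sqrt E$.
\end{lemm}

\begin{proof}
Since $\mathcal L_Xg=2Vg+\nabla_Xh$, the Bianchi identity yields
\begin{equation}\label{eq.bianchi}
F_X(r)=\int_{B_r}V\cS\dvg-\frac1{n-2}\int_{B_r}\langle G,\nabla_Xh\rangle_g\dvg .
\end{equation}
Up to a divergence and a constant, $-\vartheta\,(\Scal^g+\kappa(n-1)(n-2))$ is equal to
$$\Lambda(h,\nabla h)=\vartheta\,g^{ij}\bigl(\Gamma^k_{ij}\Gamma^l_{kl}-\Gamma^k_{il}\Gamma^l_{jk}\bigr)+\kappa(n-1)\bigl(\vartheta\,(\tr_gb-n+2)-2\bigr).$$
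Therefore $\int\langle G,k\rangle_g\dvg=\int\langle\partial\Lambda/\partial h,k\rangle+\langle\Lambda^i,\nabla_ik\rangle$ for compactly supported $k$, where $\Lambda^i=\partial\Lambda/\partial(\nabla_ih)$. We take $k=\nabla_Zh$ with $Z=vX$. As $\Lambda$ is an $O(n)$-invariant function of $(h,\nabla h)$, the chain rule and an integration by parts give
\begin{equation}\label{eq.noether}
-\int\langle G,\nabla_Zh\rangle_g\dvg=\int\Lambda\dv Z-\nabla_iZ^j\langle\Lambda^i,\nabla_jh\rangle-Z^j\langle\Lambda^i,[\nabla_i,\nabla_j]h\rangle .
\end{equation}
The function $\Lambda$ has no constant or linear term, and its quadratic part $\Lambda_2$ satisfies $\Lambda-\Lambda_2=O(|h|\en)$ and $\Lambda^i-\Lambda_2^i=O(|h||\nabla h|)$. The Euler--Lagrange operator of $\Lambda_2$ is $G'$, so $-\int\langle G'h,\nabla_Zh\rangle$ is given by the right-hand side of \eqref{eq.noether} with $\Lambda_2$ in place of $\Lambda$. As $|\nabla Z|+\kappa|Z|\leq C\psi$, averaging \eqref{eq.bianchi} proves the formula for $\theta=0$.

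If $\theta=1$, we must add $\frac2{n-2}\int G(\nabla^gV-X,\nabla^gv)\dvg$. The tensor $T=(\nabla^gV-X)\otimes dv$ satisfies $|T|\leq C\psi|h|$ and $|\nabla T|\leq C\psi\en^{1/2}$, whereas $T+h(X)\otimes dv$ and its derivative are $O(\eps\psi\en^{1/2})$. The formula then follows from \eqref{eq.quad} and \eqref{eq.linest}.

After these integrations by parts, the integrands of $\cQ_v$ and of the remainder involve only $h$ and $\nabla h$ and are bounded by $C\psi\en$. The last assertion follows by dominated convergence.
\end{proof}

If $V\cS_-$ is integrable, we may therefore define the \emph{mean flux}
$$\overline F_Y(R)=\lim_{L\to\infty}\langle F_Y\rangle_{w_R\eta_L}\ \in(-\infty,+\infty].$$
It lies between the infimum and the supremum of $F_Y$ on $\{\rho\geq R\}$. Our main estimate says that $\cQ_w$ is coercive, up to the divergence and the trace of $h$.

\begin{lemm}\label{lem.coercive}
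Assume that $\kappa=0$, or that $\kappa=\theta=1$, or that $\kappa=1$, $\theta=0$ and $a\leq n-2\sqrt2$. If $\eps$ is small enough, then $\cQ_w(h)\geq cE-CD$ with $c>0$.
\end{lemm}

\begin{proof}
Since $\eta_Lh\to h$ for the norm $\sqrt E$, we may assume that $h$ has compact support. By \eqref{eq.lin}, $G'$ is also the Euler--Lagrange operator of
$$\tfrac14|\nabla h|^2-\tfrac\kappa2|h|^2-\tfrac12|\beta|^2-\tfrac18|d\phi|^2-\kappa\tfrac{n-3}4\phi^2 ,$$
which we use in \eqref{eq.noether}. For a radial function $v$, let $\dot v=\rho\,dv/d\rho$; then $\nabla(vX)=V(v\,b+\dot v\,\nu\otimes\nu)$. With $\omega=h(\nu,\cdot)$ and $J_1=\nu_ih_{jk}\nabla_jh_{ik}$, the curvature term is
$$\nu_j\langle\nabla_ih,[\nabla_i,\nabla_j]h\rangle=2\kappa\,(J_1-\langle\omega,\dv h\rangle).$$
Hence
\begin{equation}\label{eq.poho}
\begin{split}
-4\int v\langle G'h,\nabla_Xh\rangle=\ &\int V\Bigl[\bigl((n-2)v+\dot v\bigr)|\nabla h|^2-2\dot v\,|\nabla_\nu h|^2\Bigr]\\
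&-\kappa\int\Bigl[2V(nv+\dot v)|h|^2+4v\rho J_1\Bigr]+\cdots,
\end{split}
\end{equation}
where the omitted terms vanish if $\beta=0$ and $\phi=0$, and are $O(\sqrt{DE})$ if $v=w$.

Recall that $\dot w=-\alpha w$ with $0\leq\alpha\leq a$. If $\kappa=0$, we get
$$4(n-2)\cQ_w(h)\geq(n-2-a)\int w|\nabla h|^2-C\sqrt{DE}.$$
Integrating $|h|^2$ against $\dv(wr^{-2}X)=(n-2-\alpha)wr^{-2}$ gives the Hardy inequality $(n-2-a)^2\int wr^{-2}|h|^2\leq4\int w|\nabla h|^2$, and the flat case follows.

Let now $\kappa=1$. We write $f\simeq f'$ if $\int\psi P(\alpha)(f-f')=O(\eps E+\sqrt{DE})$ for each polynomial $P$, and $f\succeq f'$ if $f-f'\simeq f''$ for some function $f''\geq0$. Products of $\dv h$ or $\phi$ with $h$ or $\nabla h$ are $\simeq0$. On the support of $h$ we have $\mu=1+O(\eps)$, $d\alpha=O(\eps)$ and $d\psi=(1-\alpha+O(\eps))\psi\,dr$. Consequently
\begin{equation}\label{eq.rule}
\dv Z\simeq(\alpha-1)\langle Z,\nu\rangle\qquad\text{for any vector field with }|Z|\leq C\en .
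\end{equation}
Set $t=\frac{n-\alpha}2>1$ and split $\omega=q\,\nu+\omega^\top$ with $q=h(\nu,\nu)$. Note that
\begin{equation}\label{eq.omega}
\nu_i\nabla_jh_{ik}=\nabla_j\omega_k-\mu(h_{jk}-\nu_j\omega_k),\qquad\dv\omega=(\dv h)(\nu)+\mu(\phi-q).
\end{equation}
Applying \eqref{eq.rule} to $|h|^2\nu$, $|\omega|^2\nu$ and $h(\omega,\cdot)$, and then using \eqref{eq.omega}, we find
\begin{equation}\label{eq.basic}
\begin{gathered}
\langle h,\nabla_\nu h\rangle\simeq-t|h|^2,\qquad\langle\omega,\nabla_\nu\omega\rangle\simeq-t|\omega|^2,\\
\langle h,\nabla\omega\rangle\simeq(\alpha-1)|\omega|^2,\qquad J_1\simeq\alpha|\omega|^2-|h|^2 .
\end{gathered}
\end{equation}
The second term of $(n-2)\cQ_w$ is $2\theta\int\alpha\psi\,G'h(\nu,\omega)$. The terms of \eqref{eq.lin} containing $\beta$ or $\phi$ contribute $O(\sqrt{DE})$ to it, after one integration by parts. Together with \eqref{eq.poho} and \eqref{eq.basic}, this gives
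\begin{equation}\label{eq.Q}
4(n-2)\cQ_w(h)=\int\psi\bigl[(n-2-\alpha)I_0+2\alpha(I_1+2\theta I_2)\bigr]+O(\eps E+\sqrt{DE}),
\end{equation}
where
$$I_0=|\nabla h|^2-2|h|^2,\qquad I_1=|\nabla_\nu h|^2-2|\omega|^2,\qquad I_2=-\langle\Delta h+2h,\nu\otimes\omega\rangle .$$

\emph{The term $I_0$.} The field $Z_i=h_{jk}\nabla_jh_{ik}-h_{ik}(\dv h)_k$ has divergence $\nabla_ih_{jk}\nabla_jh_{ik}-|\dv h|^2-n|h|^2+\phi^2$. So
\begin{align*}
|\nabla h|^2\geq\nabla_ih_{jk}\nabla_jh_{ik}&\simeq n|h|^2+(\alpha-1)J_1\\
&\simeq(n+1-\alpha)|h|^2+\alpha(\alpha-1)|\omega|^2\ \geq\ \tfrac{11}4|h|^2,
\end{align*}
and therefore $I_0\succeq\frac15(|\nabla h|^2+|h|^2)$.

\emph{The term $I_1$.} Expanding $|\nabla_\nu h+th|^2\geq0$ gives $I_1\succeq t^2|h|^2-2|\omega|^2$. This is non-negative if $a\leq n-2\sqrt2$, which settles the case $\theta=0$. In general $|h|^2\geq2|\omega|^2-q^2$, so that $I_1\succeq-q^2$.

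\emph{The term $I_2$.} By \eqref{eq.omega},
$$\langle\nabla h,\nabla(\nu\otimes\omega)\rangle=|\nabla\omega|^2-\mu\langle h,\nabla\omega\rangle+\mu\langle\dv h,\omega\rangle .$$
Using \eqref{eq.rule} with $Z_i=\langle\nabla_ih,\nu\otimes\omega\rangle$, and then \eqref{eq.basic}, we obtain
\begin{equation}\label{eq.I2a}
I_2\simeq|\nabla\omega|^2+\bigl((\alpha-1)(t-1)-2\bigr)|\omega|^2 .
\end{equation}
Let $J_2=\langle\nabla_\omega\omega,\nu\rangle$. Since $\dv(q\omega)=q\dv\omega+J_2+\mu|\omega^\top|^2$, we have $J_2\simeq\alpha q^2-|\omega^\top|^2$. The field $\nabla_\omega\omega-(\dv\omega)\omega$ has divergence $\nabla_i\omega_j\nabla_j\omega_i-(\dv\omega)^2-(n-1)|\omega|^2$ and normal component $\simeq J_2+q^2$. Hence
\begin{equation}\label{eq.I2b}
\nabla_i\omega_j\nabla_j\omega_i\simeq2t\,|\omega^\top|^2+(n-1+\alpha^2)\,q^2 .
\end{equation}
Finally, $\zeta=d\omega(\nu,\cdot)$ satisfies
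$$\langle\zeta,\omega^\top\rangle=\langle\nabla_\nu\omega,\omega\rangle-J_2\simeq(1-t)|\omega^\top|^2-(t+\alpha)q^2 .$$
Expanding $|\zeta+(t-1)\omega^\top|^2\geq0$, we get
\begin{equation}\label{eq.I2c}
|\nabla\omega|^2-\nabla_i\omega_j\nabla_j\omega_i\geq|\zeta|^2\succeq(t-1)^2|\omega^\top|^2+2(t-1)(t+\alpha)\,q^2 .
\end{equation}
The sum of \eqref{eq.I2a}, \eqref{eq.I2b} and \eqref{eq.I2c} is
$$I_2\succeq(t-1)(t+\alpha)|\omega^\top|^2+\bigl(n-3+\alpha^2+(t-1)(n-1+2\alpha)\bigr)q^2 .$$
As $2(t-1)=n-2-\alpha\geq1-\alpha$, the coefficient of $q^2$ is at least $\alpha^2-\alpha+1\geq\frac34$. Thus $I_1+2I_2\succeq0$, and the case $\theta=1$ follows from \eqref{eq.Q}.
\end{proof}

It remains to control $D$. This is where the choice of chart and the scalar curvature come in.

\begin{lemm}\label{lem.trace}
If $\eps$ is small enough, $D\leq C\eps\bigl(E+\int\psi|\cS|\bigr)+C\eps^{-1}\int V|\Gamma|^2$.
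\end{lemm}

\begin{proof}
Since $\beta=\Gamma+O(\eps|\nabla h|)$, both $\int\psi|\beta|^2$ and $\int\psi|\beta|\en^{1/2}$ are bounded by the right-hand side. We apply \eqref{eq.quad} for $\cS$ with $T=\eta_L\psi\phi$, integrate by parts in \eqref{eq.lin} and let $L\to\infty$:
$$\int\tfrac12\psi|d\phi|^2+\bigl(\kappa(n-1)\psi-\tfrac14\Delta\psi\bigr)\phi^2\leq C\int\psi|\beta|\en^{1/2}+C\eps\Bigl(E+\int\psi|\cS|\Bigr).$$
If $\kappa=0$, then $\Delta\psi=-\bigl(\alpha(n-2-\alpha)+r\alpha'\bigr)r^{-2}\psi\leq0$. If $\kappa=1$, then $\Delta\psi=\bigl((1-\alpha)(n-\alpha)+O(\eps)\bigr)\psi\leq(n+1)\psi$ on the support of $h$, and the coefficient of $\phi^2$ is at least $\psi$.
\end{proof}

\begin{prop}\label{prop.main}
In the cases listed in Lemma \ref{lem.coercive}, there are positive constants $\eps$, $c$, $C$, depending only on $n$ and $a$, with the following property. If \eqref{eq.small} holds and $V(|\Gamma|^2+\cS_-)$ is integrable, then for all $R\geq1$
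$$\overline F_Y(R)\ \geq\ c\int w_RV(\en+\cS_+)-C\int V(|\Gamma|^2+\cS_-).$$
\end{prop}

\begin{proof}
If $\int\psi\cS_+=\infty$, the left-hand side is $+\infty$ by Lemma \ref{lem.noether}. Otherwise the three lemmas give
$$\overline F_Y(R)\geq\int\psi\cS+cE-C\eps\Bigl(E+\int\psi|\cS|\Bigr)-C\eps^{-1}\int V|\Gamma|^2,$$
with $c$ and $C$ independent of $\eps$, and it is enough to fix $\eps$ small.
\end{proof}

\section{Equality on asymptotically flat manifolds of any order}

Here $\kappa=0$. We use the existence of harmonic coordinates, due to R. Bartnik \cite[Theorem 3.1]{Ba}: if $x$ is an asymptotically flat chart of order $\tau$ and $0<\sigma<\min\{\tau,1\}$, there is a harmonic asymptotically flat chart $y$ of order $\sigma$ such that
\begin{equation}\label{eq.bartnik}
|x-y|+r\,|\partial(x-y)|=O(r^{1-\sigma}).
\end{equation}
Charts will be compared by means of the following estimate.

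\begin{lemm}\label{lem.CZ}
Assume \eqref{eq.small} with $\eps$ small. Let $u$ be a smooth function on $\RM^n$ with bounded gradient, and $f=g^{ij}\partial_i\partial_ju$. If $f\in L^2$, then $\partial^2u\in L^2$. If $\int_{A_R}f^2$ is bounded for $R\geq1$, then so is $\int_{A_R}|\partial^2u|^2$.
\end{lemm}

\begin{proof}
For $s\in\{0,1\}$, the weight $\varpi=\min\{(r/R)^s,(R/r)^{n-1}\}$ satisfies Muckenhoupt's condition for the exponent $2$, uniformly in $R$. The Riesz transforms are thus bounded on $L^2(\varpi)$ \cite{CF}, and $\int\varpi|\partial^2u_0|^2\leq C\int\varpi(\Delta u_0)^2$ for compactly supported $u_0$. For small $\eps$, we may replace $\Delta$ by $g^{ij}\partial_i\partial_j$. Take $u_0=\eta_Lu$. The terms containing derivatives of $\eta_L$ are $O(L^{-1})$ and supported in $A_L$, so they contribute $O(R^{n-1}L^{-1})$. Hence $\int\varpi|\partial^2u|^2\leq C\int\varpi f^2$. The first claim follows with $s=0$ by letting $R\to\infty$, and the second with $s=1$ by summing over dyadic annuli.
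\end{proof}

The next lemma extends the invariance theorem of \cite{Ba,Ch1}. Related statements for rough metrics are proved in \cite{LM} and, in dimension $3$, by P. G. LeFloch \cite{Le}.

\begin{lemm}\label{lem.inv}
If $(M,g)$ has an asymptotically flat chart of finite energy, then all its harmonic asymptotically flat charts have finite energy. If moreover $\cS_-$ is integrable, all charts of finite energy have the same mass.
\end{lemm}

\begin{proof}
Let $x$ have finite energy and $y$ be harmonic. The radii $|x|$ and $|y|$ are comparable, since both are comparable to the $g$-distance from a point. We work in the chart $x$ and extend $y$ smoothly to $\RM^n$. Its gradient is bounded, and $g^{ij}\partial_i\partial_jy=\Gamma^k\partial_ky$ near infinity. So $\partial^2y\in L^2$ by Lemma \ref{lem.CZ}. By the Sobolev and Hardy inequalities, $(\partial y-P)/r\in L^2$ for a constant matrix $P$. It is orthogonal because $(\partial y)(\partial y)^T$ tends to the identity. After rotating $y$, the difference $\xi=y-x$ has $\partial^2\xi$ and $\partial\xi/r$ in $L^2$. Now $g(dy^k,dy^l)-\delta_{kl}=O(|h|+|\partial\xi|)$, with derivative $O(|\partial h|+|\partial^2\xi|)$, so $y$ has finite energy.

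Consider the vector field
$$W_y=\sum_k(\Hess^gy^k)(\nabla^gy^k)-(\Delta^gy^k)\nabla^gy^k,$$
and define $W_x$ likewise. In its own chart, each of them equals $\mathbb U(1,h)+O(|h||\partial h|)$. The two masses are therefore the limits of $-c_n^{-1}\int dv_R(W)\dvg$ for $W=W_x$ and $W=W_y$, and the same cut-offs may be used for both. In the chart $x$,
$$W_y^j-W_x^j=\partial_k(\partial_j\xi^k-\partial_k\xi^j)+O\bigl((|h|+|\partial\xi|)(|\partial h|+|\partial^2\xi|)\bigr).$$
The first term is divergence-free on $\RM^n$, and the second one is integrable after division by $r$. So $x$ has the same mass as $y$, for every $x$ of finite energy.
\end{proof}

\begin{defi}
Let $(M,g)$ be asymptotically flat, with $\cS_-$ integrable. Its \emph{mass} $m(g)$ is the common mass of its charts of finite energy. If there is no such chart, we set $m(g)=+\infty$.
\end{defi}

This is the usual mass under the assumptions of \cite{He}. The convention in the second case is justified by our main result.

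\begin{theo}\label{thm.flat}
Let $(M,g)$ be an asymptotically flat manifold whose scalar curvature has integrable negative part. Let $x$ be a chart of any order $\tau>0$ such that
\begin{equation}\label{eq.gauge}
\int_{A_R}|\Delta^gx|^2=O(1)\qquad\text{as }R\to\infty .
\end{equation}
\begin{enumerate}
\item If $\max\{0,n-4,n-2-2\tau\}<a<n-2$, then $\lim_{R\to\infty}\overline F_X(R)=c_n\,m(g)$. Hence
$$\liminf_{r\to\infty}F_X(r)\leq c_n\,m(g)\leq\limsup_{r\to\infty}F_X(r),$$
and $m_{\Ric}=m(g)$ whenever $m_{\Ric}$ exists.
\item If $F_X$ is bounded from above, the scalar curvature is integrable and all harmonic charts have finite energy.
\item Every classical chart of order $\tau\geq\frac{n-2}2$ satisfies \eqref{eq.gauge}. If the scalar curvature is integrable, $m_{\Ric}$ exists in $(-\infty,+\infty]$ in every such chart and equals $m(g)$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $0<\sigma<\min\{\tau,1\}$ with $a>n-2-2\sigma$, and a harmonic chart $y$ as in \eqref{eq.bartnik}. To prove (1) we work in the chart $y$, to which $h$, $\en$ and $r$ now refer, and write $x=y+\xi$.

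Near infinity $g^{ij}\partial_i\partial_j\xi=\Delta^gx$, so $\int_{A_s}|\partial^2\xi|^2\leq C$ by Lemma \ref{lem.CZ}. By the Poincar\'e inequality, the mean values of $\partial\xi$ on $A_s$ and $A_{2s}$ differ by $O(s^{1-n/2})$. As $\partial\xi\to0$, this gives $\int_{A_s}|\partial\xi|^2\leq Cs^2$. In turn, the mean values of $\xi$ on $A_s$ and $A_{2s}$ differ by $O(s^{2-n/2})$. Let $z_R=o(R)$ be the mean value of $\xi$ on $A_R$, and $\hat\xi=\xi-z_R$. For $s=2^jR$ and $j\geq-1$ we obtain
$$s^{-4}\int_{A_s}|\hat\xi|^2\leq C(2+j)^2\max\{1,2^{j(n-4)}\}.$$
Since $a>\max\{0,n-4\}$, it follows that, uniformly in $R$,
\begin{equation}\label{eq.xi}
\int_{r\geq R/2}w_R\bigl(|\partial^2\xi|^2+r^{-2}|\partial\xi|^2+r^{-4}|\hat\xi|^2\bigr)\leq C .
\end{equation}

We compare the mean flux $\overline F_X(R)$ of the chart $x$ with the mean flux $\widehat F(R)$ of the translated harmonic chart $\hat y=y+z_R=x-\hat\xi$. With $v=w_R\eta_L$, they are obtained by integrating $G$ against the tensors
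$$(I+\partial\xi)^{-1}x\otimes d\bigl(v(x)\bigr)\qquad\text{and}\qquad\hat y\otimes d\bigl(v(\hat y)\bigr).$$
For large $R$, the difference $T$ of these tensors is supported in $\{r\geq R/2\}$, and
$$|T|\leq Cw_R\Bigl(|\partial\xi|+\frac{|\hat\xi|}r\Bigr)\leq CR^{-\sigma}w_R,\qquad|\partial T|\leq Cw_R\Bigl(|\partial^2\xi|+\frac{|\partial\xi|}r+\frac{|\hat\xi|}{r^2}\Bigr).$$
By \eqref{eq.quad}, \eqref{eq.linest} and \eqref{eq.xi}, we get as $L\to\infty$
\begin{equation}\label{eq.compare}
\overline F_X(R)=\widehat F(R)+O\bigl(E_R^{1/2}+R^{-\sigma}E_R\bigr),\qquad E_R=\int_{r\geq R/2}w_R\,\en .
\end{equation}

If $y$ has finite energy, then $E_R\to0$. Moreover $\widehat F(R)\to c_nm(g)$ by Lemma \ref{lem.finite} and Definition \ref{def.mass}, because $v(\hat y)$ is a cut-off at scale $R/2$ for the chart $y$. So $\overline F_X(R)\to c_nm(g)$.

If $y$ has infinite energy, then $m(g)=+\infty$ by Lemma \ref{lem.inv}, and $\partial h\notin L^2$ by Hardy's inequality. After one truncation, $\int|\Gamma|^2+\cS_-$ is finite, and neither this integral nor \eqref{eq.small} is affected by translations. Proposition \ref{prop.main} in the chart $\hat y$ thus gives
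$$\widehat F(R)\geq c\,E_R+c\int_{r\leq R/2}|\partial h|^2-C$$
with constants independent of $R$. By \eqref{eq.compare}, $\overline F_X(R)\to+\infty$. This proves (1). Under the assumption of (2), we deduce that $m(g)$ is finite, and (2) follows.

For (3), we may take $\tau=\frac{n-2}2$. Then $\Delta^gx=O(r^{-n/2})$, which implies \eqref{eq.gauge}. We return to the chart $x$ and denote by $\osc(R)$ the oscillation of $F_X$ on $[R,2R]$. As $w_R(2^jR)\leq C2^{-aj}$,
\begin{equation}\label{eq.osc}
|F_X(R)-\overline F_X(R)|\leq C\sum_{j\geq0}2^{-aj}\osc(2^jR).
\end{equation}
On $A_1$, the matrices $G_R(x)=R^{\tau+2}G(Rx)$ are bounded in $C^0$, and the matrices $k_R(x)=R^\tau(\nabla_Xh)(Rx)$ are bounded in $C^1$. By \eqref{eq.bianchi},
$$\osc(R)\leq\sup_A\Bigl|\int_A\langle G_R,k_R\rangle\Bigr|+o(1),$$
where $A$ runs over the annuli in $A_1$ centered at the origin. So $\osc(R)$ is bounded, and (1) and \eqref{eq.osc} prove (3) when $m(g)=+\infty$.

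If $m(g)$ is finite, then $y$ has finite energy. For a test tensor $T_0$ in the interior of $A_1$, the number $\int\langle G_R,T_0\rangle$ is the integral of $G$ against $R^{-\tau}T_0(x/R)$. In the chart $y$, it is the integral of $G$ against a tensor $T$ supported in $\{R/2\leq|y|\leq4R\}$, with $|T|\leq CR^{-\tau}$ and $|\partial T|\leq CR^{-\tau}(R^{-1}+|\partial^2\xi|)$. Thus $\partial T$ is bounded in $L^2$, and the integral tends to $0$ by \eqref{eq.quad} and \eqref{eq.linest} in the chart $y$. Hence $G_R\to0$ in the weak-$*$ topology of $L^\infty(A_1)$. The tensors $\mathbf 1_Ak_R$ form a relatively compact subset of $L^1(A_1)$, so $\osc(R)\to0$, and we conclude again by (1) and \eqref{eq.osc}.
\end{proof}

\section{The asymptotically hyperbolic case}

Now $\kappa=1$ and $V=\cosh r$. For $U\in\mathcal K$, the gradient $\nabla U$ is a conformal Killing field with divergence $nU$, and $\nabla V=X$. Our statement concerns a given chart; the behaviour of $\mathbf M$ under changes of charts is studied in \cite{CH,GS}.

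\begin{theo}\label{thm.hyp}
Consider an asymptotically hyperbolic chart of order $\tau>1$ in which $V|\Gamma|^2$ and $V\cS_-$ are integrable. Let $\max\{0,n-2\tau\}<a<n-2$, and let $\eps$ be as in Proposition \ref{prop.main}. Exactly one of the following holds.
\begin{enumerate}
\item The chart has finite energy, $V\cS$ is integrable, and for every $U\in\mathcal K$
$$\lim_{R\to\infty}\langle F_{\nabla^gU}\rangle_{\eta_R}=c_n\,\mathbf M(U).$$
\item The mean flux $\overline F_{\nabla^gV}(R)$ tends to $+\infty$.
\end{enumerate}
In particular, if $F_{\nabla^gV}$ is bounded from above, then $\mathbf M$ is defined on all of $\mathcal K$, and
$$\mathbf M(U)=-\frac1{(n-1)(n-2)|\SM^{n-1}|}\lim_{r\to\infty}\int_{S_r}G(\nabla^gU,\nu^g)\dvg_{S_r}$$
whenever this limit exists. If $\tau>\sqrt2$ and $a\leq n-2\sqrt2$, the same statements hold with $X$ in place of $\nabla^gV$, and with any conformal Killing field of divergence $nU$ in place of $\nabla^gU$.
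\end{theo}

\begin{proof}
If $V(\en+\cS_+)$ is integrable, Lemma \ref{lem.finite} gives (1). Applied to $v=w_R\eta_L$, it also shows that the mean flux has a finite limit, so (2) fails. If $V(\en+\cS_+)$ is not integrable, Proposition \ref{prop.main} gives (2), since $w_R=1$ on $\{\rho\leq R\}$. Both results also cover the vector fields of the last sentence.
\end{proof}

The assumption on $\Gamma$ is automatic if $\tau>\frac n2$. For smaller rates it can be arranged by the usual harmonic map gauge, which we recall. Let $C^{l,\gamma}_\sigma=e^{-\sigma r}C^{l,\gamma}$ (with $r$ smoothed near the origin) be the weighted H\"older spaces on $\HM^n$, where $0<\gamma<1$. By J. M. Lee \cite[Theorem C and Proposition E]{Lee}, the operators
\begin{equation}\label{eq.iso}
\Delta-n\ \text{ on functions},\qquad\Delta-(n-1)\ \text{ on vector fields}
\end{equation}
are isomorphisms from $C^{l+2,\gamma}_\sigma$ to $C^{l,\gamma}_\sigma$ for $-1<\sigma<n$.

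\begin{lemm}\label{lem.gauge}
A manifold with a classical asymptotically hyperbolic chart of order $\tau$ has a harmonic one of order $\sigma$, for any $0<\sigma<\min\{\tau,n\}$.
\end{lemm}

\begin{proof}
For a vector field $\xi$, consider the tension field of $\exp\xi:(\HM^n,b+h)\to(\HM^n,b)$, parallel transported back to the base point. It is a smooth $O(n)$-equivariant function of $(h,\nabla h,\xi,\nabla\xi,\nabla^2\xi)$ vanishing at the origin. It thus defines, near the origin, a smooth map from $C^{1,\gamma}_\sigma\times C^{2,\gamma}_\sigma$ to $C^{0,\gamma}_\sigma$, whose linearization is $\Delta\xi-(n-1)\xi-\beta$. After truncation, $h$ is small in $C^{1,\gamma}_\sigma$. The implicit function theorem provides a small $\xi\in C^{2,\gamma}_\sigma$ such that $\exp\xi$ is harmonic. This map is a smooth diffeomorphism, and we compose the chart with it.
\end{proof}

\section{Optimality of the assumptions}\label{sec.ex}

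We first show that the bound $O(1)$ in \eqref{eq.gauge} cannot be replaced by any positive power of $R$, and that the rate in Theorem \ref{thm.flat}(3) cannot be lowered.

\begin{prop}
Let $0<\sigma<\frac{n-2}2$. There is an asymptotically flat manifold with finite mass on which every real number is the value of $m_{\Ric}$ in some classical chart of order $\sigma$.
\end{prop}

\begin{proof}
Let $\tau=n-2-\sigma>\frac{n-2}2$ and $u=r^{-\tau}f$, where $f\neq0$ is a spherical harmonic with eigenvalue $\lambda=2n$. One computes
\begin{align*}
r^2\cS'(u\,dr^2)&=\bigl((n-1)\sigma+\lambda\bigr)u,&-\tfrac{2r^2}{n-2}G'(u\,dr^2)(\nu,\nu)&=(n-1)u,\\
r^2\cS'(ub)&=(n-1)(\tau\sigma+\lambda)u,&-\tfrac{2r^2}{n-2}G'(ub)(\nu,\nu)&=\bigl((n-1)\tau+\lambda\bigr)u .
\end{align*}
Near infinity, we take $h=(n-1)(\tau\sigma+\lambda)\,u\,dr^2-((n-1)\sigma+\lambda)\,ub$. Then $\cS'h=0$, so that $\cS=O(r^{-2\tau-2})$ is integrable, and
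$$-\tfrac2{n-2}G(\nu,\nu)=\lambda(n-1-\lambda)\,r^{-\tau-2}f+O(r^{-2\tau-2}).$$
For $s\in\RM$, the chart $\tilde x=(1+sr^{-\sigma}f)x$ is classical of order $\sigma$. Its dilation field is $(1+s\sigma r^{-\sigma}f+O(r^{-2\sigma}))X$. The integrands in \eqref{eq.bianchi} are integrable, so the flux of $X$ through the new spheres still tends to $c_nm(g)$. As $\sigma+\tau=n-2$, we find in the new chart
$$c_n\,m_{\Ric}=c_n\,m(g)-2n(n+1)\,s\sigma\int_{\SM^{n-1}}f^2 .\qedhere$$
\end{proof}

The remaining examples use trace-free and divergence-free (TT) symmetric tensors. Non-zero TT tensors with compact support exist on $\RM^d$ for all $d\geq3$: apply the linearized Cotton--York operator of $\RM^3$ to a generic compactly supported tensor, and multiply by a bump function of the other variables. The second example explains why averages appear in Theorem \ref{thm.flat}(1).

\begin{prop}
There is a metric on $\RM^n$ with integrable scalar curvature, for which the identity chart has finite energy and is classical of every order $\tau<\frac{n-2}2$, but $F_X$ has no limit.
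\end{prop}

\begin{proof}
Let $k\neq0$ be TT with compact support. After a rotation, $\int|\partial_1k|^2\leq\frac1n\int|\nabla k|^2$. After a translation, we may then assume that
$$I=\int_{x^1=0}2|\partial_1k|^2-|\nabla k|^2=2\int_{x^1<0}\langle\Delta k,\partial_1k\rangle$$
is negative. Let $p_j=(2^j,0,\dots,0)$, $\ell_j=2^jj^{-3}$ and
$$h=\sum_{j\geq j_0}j^{-1}\ell_j^{1-n/2}\,k\bigl((x-p_j)/\ell_j\bigr),$$
with $j_0$ large. The decay is as stated, and the $j$-th bump contributes $O(j^{-2})$ to $\int\en$ and, since $\cS'k=0$, to $\int|\cS|$. The flux vanishes on spheres lying between two bumps. On the $j$-th bump $X=2^j(\partial_1+o(1))$, and $G'k=-\frac12\Delta k$. Hence \eqref{eq.bianchi} gives $F_X(2^j)\sim jI/(4(n-2))$, which tends to $-\infty$.
\end{proof}

Finally, Theorem \ref{thm.hyp} is false for $\tau=1$ when $n\geq4$.

\begin{prop}
Let $n\geq4$. There is a metric on $\HM^n$ with $\Scal^g=-n(n-1)$, for which the identity chart is harmonic, of order $1$ and classical of every order $\tau<1$, and such that $F_X$ and $F_{\nabla^gV}$ tend to $-\infty$.
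\end{prop}

\begin{proof}
Let $N_j=j^3e^j$. We divide a unit cube of $\RM^{n-1}$ into cubes of side $1/\lfloor N_j\rfloor$ and place in each of them a rescaled copy, of unit amplitude, of a fixed compactly supported TT tensor. We use two disjoint unit cubes according to the parity of $j$. Since the TT condition is conformally covariant, stereographic projection and a normalization produce TT tensors $T_j$ on $\SM^{n-1}$ such that $T_j$ and $T_{j+1}$ have disjoint supports and, for the round connection $\bar\nabla$,
$$|\bar\nabla^lT_j|\leq C_lN_j^l,\qquad\int_{\SM^{n-1}}|\bar\nabla T_j|^2=N_j^2 .$$
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(r-j)^2=1$, and set
$$k=(1-1/r)^{1/2}\rho^2\sum_{j\geq3}N_j^{-1}\chi(r-j)\,T_j .$$
This is a TT tensor on $\HM^n$ with $k(\nu,\cdot)=0$. As $\rho^2T_j$ is parallel along radial geodesics,
\begin{gather*}
|k|+|\nabla_\nu k|=O(r^{-3}\rho^{-1}),\qquad|\nabla^lk|=O(r^{3l-3}\rho^{-1}),\\
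\int_{S_r}|\nabla k|^2=\bigl(1-r^{-1}+O(r^{-6})\bigr)\rho^{n-3}.
\end{gather*}
We let $v$ tend to the indicator function of $B_r$ in \eqref{eq.poho}. Since $V\,dr=d\rho$, an integration by parts in $r$ gives
\begin{equation}\label{eq.neg}
\begin{split}
-4\int_{B_r}\langle G'k,\nabla_Xk\rangle&=(n-2)\int_{B_r}V|\nabla k|^2-\rho\int_{S_r}|\nabla k|^2+O(r^{-3}\rho^{n-2})\\
&=-\frac{\rho^{n-2}}{(n-2)\,r^2}+O(r^{-3}\rho^{n-2}).
\end{split}
\end{equation}

We look for $g=(\exp\xi)_*\bigl(e^{2u}(b+sk)\bigr)$ with $\cS=0$ and $\Gamma=0$. The tensor $k$ lies in $C^{l,\gamma}_{3/4}$ for every $l$ and, being TT, does not appear in the linear part of these two equations. Hence $\Scal+n(n-1)$ for the metric $e^{2u}(b+sk)$ and the tension field of $\exp\xi$ define a smooth map of $(s,u,\xi)\in\RM\times C^{4,\gamma}_{3/2}\times C^{4,\gamma}_{3/2}$, with values in $C^{2,\gamma}_{3/2}$. Its differential in $(u,\xi)$ at the origin is triangular, with non-zero multiples of the operators \eqref{eq.iso} on the diagonal. For small $s\neq0$, we thus obtain a smooth solution such that $g=b+sk+O(\rho^{-3/2})$, together with two derivatives.

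This metric has the stated decay. Moreover $G=s\,G'k+O(\rho^{-3/2})$, and $\nabla^gV-X=O(\rho^{-1/2})$ because $k(\nu,\cdot)=0$. By \eqref{eq.bianchi}, both fluxes are equal to
$$-\frac{s^2}{n-2}\int_{B_r}\langle G'k,\nabla_Xk\rangle+O(r^3\rho^{n-5/2}),$$
which tends to $-\infty$ by \eqref{eq.neg}.
\end{proof}

\end{document}
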